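\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{nota}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\T}{\mathcal{T}}
\newcommand{\EM}{\mathcal{EM}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\x}{\times}
\newcommand{\id}{\mathrm{id}}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\cut}[1]{\mathbin{|_{#1}}}
\newcommand{\Def}{\textbf}

\title[Higher distributivity: a short proof and a formula]{Higher distributivity up to homotopy: a short proof and a formula}
\author{Claude}
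\date{Autonomous unpublished manuscript}
\keywords{higher distributivity, mapping theory, Steenrod algebra, A-infinity morphism, cross effect.}
\subjclass[2020]{Primary: 55S20; Secondary: 55P20, 55S10.}

\begin{document}

\begin{abstract}
Composition of maps between Eilenberg--MacLane spectra distributes over addition strictly on one side, and only up to homotopy on the other. Baues and Frankland showed that the homotopies can be made coherent in all dimensions, here and in every weakly bilinear mapping theory with cofibrant mapping spaces. We prove their general theorem, with its uniqueness statement, in about a page. When the mapping spaces are abelian groups, as they are for the topological Steenrod algebra, we also show that no cube has to be filled: a single formula gives all the higher homotopies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A stable cohomology operation is additive, but a map of Eilenberg--MacLane spectra representing it need not be. For such a map $a$, there is only a path from $a(x+y)$ to $ax+ay$. With three summands, these paths form the boundary of a square. With $n+1$ summands, one asks for an $n$-cube running from $a(x_0+\dots+x_n)$ to $ax_0+\dots+ax_n$. Baues and Frankland \cite{BF17} call a compatible system of such cubes an \emph{$\infty$-distributor}. They call it \emph{good} if it is natural in the $x_i$ and its cubes are constant when at most one $x_i$ is nonzero.

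This paper gives a simpler proof of their main result \cite[Theorems~1.1 and~5.10, Proposition~5.9]{BF17}.

\begin{thm}[Baues--Frankland] \label{thm:Intro}
A weakly bilinear mapping theory with Serre cofibrant mapping spaces has a good $\infty$-distributor, each stage of which is unique up to homotopy once the previous stage is fixed. This applies to the topological Steenrod algebra.
\end{thm}

Most of the original proof concerns the boundary of the $n$-cube. It assigns a formula to each of the $3^n-1$ proper faces, using two nested partitions, and a series of lemmas then carries goodness through these formulas. We never compute those faces. The boundary conditions say that one symbol in a string may be replaced by another, and replacements at different places commute. This settles the boundary in a few lines.

For the topological Steenrod algebra, the boundary need not be assembled at all. We show that the universal $n$-cube can be taken to be
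\[
H_{t_n} d_n \cdots H_{t_2} d_2\, H_{t_1} d_1\, a ,
\]
where $d_k$ replaces the last variable by a sum of two variables, and the homotopy $H_t$ splits off the last variable.

\subsection*{Organization}

Sections~\ref{sec:Nota}--\ref{sec:Dist} contain conventions and definitions. Section~\ref{sec:Good} proves the theorem in full generality, assuming neither commutativity nor inverses for the addition (Proposition~\ref{pr:Extend} and Theorem~\ref{thm:Main}).

Section~\ref{sec:Formula} establishes the formula above (Theorem~\ref{thm:Formula}). It uses subtraction, so it gives a second existence proof for theories with abelian mapping groups, but not for arbitrary monoids. Sections~\ref{sec:Good} and~\ref{sec:Formula} are independent of each other.

Appendix~\ref{sec:Spectra} checks the hypotheses for Eilenberg--MacLane spectra. The fibration required there turns out to be a product projection. This removes two further ingredients of the original argument: the cofibration $X \vee Y \to X \x Y$ of spectra, and Quillen's theorem on realizations of Kan fibrations. No result of \cite{BF17} is assumed anywhere.

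\subsection*{Related work}

The only earlier proof of Theorem~\ref{thm:Intro} known to us is that of \cite{BF17}. The definitions below come from that paper. So does the plan of Section~\ref{sec:Good}, which is to pass to the universal inputs and lift once in each dimension; in dimension one this plan goes back to \cite[\S 4.2]{Baues06}. Our change there is to replace the face calculus of \cite[\S 4.3]{BF17}, and the lemmas of \cite[\S 5]{BF17} built on it, by Lemma~\ref{lem:Boundary}.

The cubes are those of Sugawara's strongly homotopy multiplicative maps \cite{Sugawara60}; see also \cite[\S 8]{Stasheff70}. Our strings and their two relations are borrowed from the $W$-construction of Boardman and Vogt \cite{BV73}.

The formula of Section~\ref{sec:Formula} appears to be new as a construction of distributors, but it combines two classical ideas. One is to obtain coherent cubes by inserting a homotopy once for each coordinate, as in Wirth's homotopy transition cocycles \cite[\S 2]{WS06}. The other is the cross effect decomposition of Eilenberg and MacLane \cite[\S 9]{EM54}.

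\section{Notations and conventions} \label{sec:Nota}

Spaces are compactly generated and weakly Hausdorff, and $I=[0,1]$. A space is \Def{Serre cofibrant} if it is a retract of a cell complex. A \Def{trivial fibration} is a Serre fibration which is a weak equivalence. Trivial fibrations are closed under composition and under taking the product with a space. We use the following standard property of the Quillen model structure, which is cartesian monoidal \cite[Theorem~17.2.2]{MP12}.

\begin{itemize}
\item[(L)] If $C$ is Serre cofibrant, then every trivial fibration has the right lifting property with respect to the inclusions $\del I^m \x C \to I^m \x C$.
\end{itemize}

Categories are enriched in pointed spaces with the smash product. Basepoints are written $0$, so that $a0=0$ and $0x=0$. Products are enriched products: the map $\T(X,A\x A') \to \T(X,A)\x\T(X,A')$ is a homeomorphism.

\begin{nota}
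For $0\le k\le n$, let $p_k\colon A^{n+1}\to A$ be the projection and let $i_k=(0,\dots,1_A,\dots,0)\colon A\to A^{n+1}$ be the inclusion. Given $f\colon A^{n+1}\to B$ and $x_0,\dots,x_n\colon X\to A$, we write $f(x_0,\dots,x_n)$ for the composite of $f$ with the morphism $(x_0,\dots,x_n)\colon X\to A^{n+1}$.
\end{nota}

\section{Mapping theories} \label{sec:Theories}

\begin{defn}
A \Def{mapping theory} is a small category $\T$, enriched in pointed spaces, with finite products. It is \Def{left linear} if each $\T(A,B)$ is a topological monoid with unit $0$, written additively, and $(a+a')x=ax+a'x$ always holds. It is \Def{weakly bilinear} if, in addition, each restriction map
\begin{equation} \label{eq:Restrict}
r\colon \T(X\x Y,B)\to \T(X,B)\x\T(Y,B), \qquad f\mapsto \bigl(f(1_X,0),\,f(0,1_Y)\bigr),
\end{equation}
is a trivial fibration.
\end{defn}

In any left linear mapping theory, $r$ has the continuous section
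\begin{equation} \label{eq:Section}
s(g,h)=g\,p_X+h\,p_Y ,
\end{equation}
where $p_X$ and $p_Y$ are the projections.

\begin{ex}
Fix a prime $p$. For $n\in\Z$, let $K_n$ be a model of $\Sigma^nH\F_p$ which is a fibrant and cofibrant abelian group object in Bousfield--Friedlander spectra. The \Def{topological Steenrod algebra} is the category $\EM$ whose objects are the finite products of the $K_n$, and whose mapping spaces are the geometric realizations of the function complexes. It is a weakly bilinear mapping theory with Serre cofibrant mapping spaces, by Proposition~\ref{pr:EM}.
\end{ex}

\section{Higher distributivity} \label{sec:Dist}

Let $\T$ be a left linear mapping theory.

\begin{nota}
A \Def{string} with $m$ \Def{bars} is an expression
\[
x_0\cut{t_1}x_1\cut{t_2}\cdots\cut{t_m}x_m, \qquad x_i\in\T(X,A),\quad t_j\in I .
\]
For strings $u$ and $v$, let $u\cut{t}v$ be their concatenation with a new bar between them. Let $u+v$ be their concatenation with a plus sign between them, so that the last entry of $u$ and the first entry of $v$ are replaced by their sum. Since addition is associative, expressions such as $u+v+w$ and $u+v\cut{t}w$ are unambiguous.
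\end{nota}

\begin{defn} \label{def:Dist}
Let $0\le n\le\infty$. An \Def{$n$-distributor} consists of continuous maps
\begin{gather*}
\varphi^m\colon I^m\x\T(A,B)\x\T(X,A)^{m+1}\to\T(X,B),\\
(t,a,x_0,\dots,x_m)\mapsto \br{x_0\cut{t_1}\cdots\cut{t_m}x_m}_a ,
\end{gather*}
for all objects $X,A,B$ and all integers $0\le m\le n$, such that $\br{x}_a=ax$ and
\begin{equation} \label{eq:Rules}
\br{u\cut{0}v}_a=\br{u+v}_a, \qquad \br{u\cut{1}v}_a=\br{u}_a+\br{v}_a .
\end{equation}
For finite $n\ge1$, it is \Def{based} on the $(n-1)$-distributor obtained by forgetting $\varphi^n$. We often omit the subscript $a$.
\end{defn}

The bracket is the point denoted $\varphi_a^{x_0,\dots,x_m}(t_1,\dots,t_m)$ in \cite[\S 4.2]{BF17}, and \eqref{eq:Rules} expresses the conditions imposed there on the faces $t_j=0$ and $t_j=1$. In words, a bar labelled $0$ may be replaced by ``$+$'', and a bar labelled $1$ by ``$\rangle+\langle$''. For instance, $t\mapsto\br{x\cut{t}y}_a$ is a path from $a(x+y)$ to $ax+ay$.

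\begin{defn} \label{def:Good}
A distributor is \Def{good} if its brackets satisfy the following two conditions.
\begin{itemize}
\item[(U)] (\emph{Universality}) For every $e\colon X'\to X$,
\[
\br{x_0\cut{t_1}\cdots\cut{t_m}x_m}_a\,e=\br{x_0e\cut{t_1}\cdots\cut{t_m}x_me}_a .
\]
\item[(W)] (\emph{Wedge condition}) If $x_i=0$ for all $i\ne k$, then $\br{x_0\cut{t_1}\cdots\cut{t_m}x_m}_a=ax_k$.
\end{itemize}
\end{defn}

\begin{rem}
This is equivalent to \cite[Definition~5.1]{BF17}. Universality is stated there as the case $x_i=p_i$ of (U), which implies the general case because $(x_0,\dots,x_m)e=(x_0e,\dots,x_me)$. For finite $n$, the conditions are imposed there only on $\varphi^n$. They pass from $\varphi^m$ to $\varphi^{m-1}$, since $\br{u}=\br{u\cut{0}0}$.
\end{rem}

\section{Good distributors} \label{sec:Good}

In this section, we prove Theorem~\ref{thm:Intro}.

\begin{lem} \label{lem:Boundary}
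Let $n\ge1$, and let a good $(n-1)$-distributor be given. Then the rules \eqref{eq:Rules} assign a unique value to $\br{x_0\cut{t_1}\cdots\cut{t_n}x_n}_a$ for $t\in\del I^n$. This value is continuous in $(t,a,x_0,\dots,x_n)$ and satisfies \textup{(U)} and \textup{(W)}.
\end{lem}

\begin{proof}
Some bar is labelled $0$ or $1$. Replacing it leaves brackets with fewer than $n$ bars, which are already defined. Suppose that two such bars are available, and write the string as $u\cut{\delta}v\cut{\epsilon}w$ with $\delta,\epsilon\in\{0,1\}$. After replacing either bar, we may replace the other without changing the value, because the shorter brackets obey \eqref{eq:Rules}. In either order we arrive at
\[
\br{u+v+w},\qquad \br{u+v}+\br{w},\qquad \br{u}+\br{v+w},\qquad \br{u}+\br{v}+\br{w},
\]
for $(\delta,\epsilon)=(0,0),(0,1),(1,0),(1,1)$ respectively. So the value is well defined.

On each of the $2n$ closed facets of $I^n$, the value is $\br{u+v}$ or $\br{u}+\br{v}$, and hence it is continuous. Both expressions commute with precomposition, by left linearity and (U) for shorter brackets. If all entries other than $x_k$ vanish, then (W) for shorter brackets shows that the first expression is $ax_k$ and the second is $ax_k+0$ or $0+ax_k$.
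\end{proof}

\begin{prop} \label{pr:Extend}
Suppose that $\T$ is weakly bilinear and has Serre cofibrant mapping spaces. For $n\ge1$, every good $(n-1)$-distributor extends to a good $n$-distributor. Any two such extensions are homotopic rel $\del I^n$, through good extensions.
\end{prop}

\begin{proof}
Fix objects $A,B$ and put $C=\T(A,B)$. The map
\[
\rho_n\colon\T(A^{n+1},B)\to C^{n+1},\qquad f\mapsto(fi_0,\dots,fi_n),
\]
is a trivial fibration, since $\rho_0=\id$ and $\rho_n=(\rho_{n-1}\x\id)\,r$. For $t\in\del I^n$, Lemma~\ref{lem:Boundary} defines $G(t,a)=\br{p_0\cut{t_1}\cdots\cut{t_n}p_n}_a$, and (U) and (W) give $G(t,a)\,i_k=a$ for all $k$. Thus the square
\[
\xymatrix@C=7pc{
\del I^n\x C \ar[r]^-{G} \ar[d] & \T(A^{n+1},B) \ar[d]^{\rho_n} \\
I^n\x C \ar[r]_-{(t,a)\mapsto(a,\dots,a)} \ar@{-->}[ur]^{\Phi} & C^{n+1}
}
\]
commutes, and (L) provides a lift $\Phi$. Set
\[
\br{x_0\cut{t_1}\cdots\cut{t_n}x_n}_a:=\Phi(t,a)(x_0,\dots,x_n).
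\]
This is continuous and satisfies (U). It satisfies (W) because $(0,\dots,x_k,\dots,0)=i_kx_k$. For $t\in\del I^n$ it equals the value in Lemma~\ref{lem:Boundary}, since that value satisfies (U). Hence it obeys \eqref{eq:Rules}.

Conversely, every good extension comes from a lift in this square, namely its value at $(p_0,\dots,p_n)$. Given two lifts, place them on the ends $I^n\x\{0,1\}$ of $I^{n+1}$, and use $G$ on $\del I^n\x I$. The resulting map $\del I^{n+1}\x C\to\T(A^{n+1},B)$ lies over $(a,\dots,a)$. By (L), it extends to a map on $I^{n+1}\x C$ lying over $(a,\dots,a)$, which is a homotopy through lifts.
\end{proof}

\begin{thm} \label{thm:Main}
Every weakly bilinear mapping theory with Serre cofibrant mapping spaces has a good $\infty$-distributor. In particular, $\EM$ has one.
\end{thm}

\begin{proof}
The $0$-distributor $\br{x}_a=ax$ is good. Apply Proposition~\ref{pr:Extend} for $n=1,2,\dots$ in turn. For $\EM$, the hypotheses hold by Proposition~\ref{pr:EM}.
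\end{proof}

\section{A formula for distributors} \label{sec:Formula}

In this section, $\T$ is a left linear mapping theory whose mapping spaces are topological abelian groups, and whose restriction maps \eqref{eq:Restrict} are homotopy equivalences. No cofibrancy is assumed. The theory $\EM$ is an example, by Proposition~\ref{pr:EM} and Whitehead's theorem.

\subsection{Splitting off the last variable}

\begin{nota}
Fix objects $A,B$ and put $E_n=\T(A^{n+1},B)$. Define $\sigma\colon E_n\to E_n$ and $d_j\colon E_{n-1}\to E_n$ by
\begin{align*}
(\sigma f)(x_0,\dots,x_n)&=f(x_0,\dots,x_{n-1},0)+f(0,\dots,0,x_n),\\
(d_0f)(x_0,\dots,x_n)&=f(x_1,\dots,x_n),\\
(d_jf)(x_0,\dots,x_n)&=f(x_0,\dots,x_{j-1}+x_j,\dots,x_n) \qquad (1\le j\le n).
\end{align*}
A formula of this kind defines a morphism by taking $x_i=p_i$, and it then holds for all $x_i$ by left linearity.
\end{nota}

These operators are continuous homomorphisms. Substitution shows that $\sigma^2=\sigma$ and that, as maps into $E_n$,
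\begin{equation} \label{eq:Identities}
\sigma d_j=d_j\sigma, \qquad d_nd_j=d_jd_{n-1} \qquad (0\le j<n),
\end{equation}
with $n\ge2$ in the second identity.

\begin{lem} \label{lem:Split}
There are homotopies $H_t\colon E_n\to E_n$, for all $n\ge0$, such that:
\begin{itemize}
\item[(a)] $H_0=\id$, $H_1=\sigma$, and $\sigma H_t=\sigma$;
\item[(b)] $H_t(g+f)=g+H_tf$ whenever $\sigma g=g$;
\item[(c)] $H_td_j=d_jH_t\colon E_{n-1}\to E_n$ for $0\le j<n$.
\end{itemize}
\end{lem}

\begin{proof}
Let $N_n\subseteq E_n$ be the kernel of $\sigma$. It consists of the morphisms which vanish both on $x_n=0$ and on $x_0=\dots=x_{n-1}=0$; in particular $N_0=0$. It suffices to find homotopies $h_t\colon N_n\to N_n$ from $\id$ to $0$ which commute with $d_j\colon N_{n-1}\to N_n$ for $j<n$. Indeed,
\[
H_tf=\sigma f+h_t(f-\sigma f)
\]
then has all three properties.

We have $\sigma=sr$, with $r$ and $s$ as in \eqref{eq:Restrict} and \eqref{eq:Section} for the product $A^n\x A$. Since $r$ is a homotopy equivalence and $rs=\id$, there is a homotopy $F_t$ from $\id$ to $\sigma$. Hence $\gamma_tf=(\id-\sigma)(F_tf-F_t0)$ is a homotopy on $N_n$ from $\id$ to $0$, with $\gamma_t0=0$. Choose one for each $n$.

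To make these choices compatible, use the coordinates
\[
y_i=x_i+\dots+x_{n-1} \quad (0\le i<n), \qquad z=x_n ,
\]
on $A^{n+1}$. This change of coordinates is invertible because we can subtract. For $j<n$, the operator $d_j$ now just introduces an unused variable:
\[
(d_jf)(y_0,\dots,y_{n-1},z)=f(y_0,\dots,\widehat{y_j},\dots,y_{n-1},z).
\]
For $S\subseteq\{0,\dots,n-1\}$, let $y_S$ be the subsequence of $y$ indexed by $S$, and let $y^S$ be $y$ with the entries outside $S$ replaced by $0$. An element $f\in N_n$ has cross effects $f_S\in N_{|S|}$ given by
\[
f_S(y_S,z)=\sum_{R\subseteq S}(-1)^{|S\setminus R|}f(y^R,z),
\]
and inclusion--exclusion gives $f(y,z)=\sum_S f_S(y_S,z)$. Contract each cross effect separately:
\[
(h_tf)(y,z):=\sum_S(\gamma_tf_S)(y_S,z).
\]
This is a homotopy on $N_n$ from $\id$ to $0$. If $j\in S$, then $(d_jf)_S=0$, since for $j\notin R$ the terms indexed by $R$ and $R\cup\{j\}$ cancel. The other cross effects of $d_jf$ are those of $f$, with the index sets renumbered. Since $\gamma_t0=0$, we get $h_td_j=d_jh_t$.
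\end{proof}

\subsection{The formula}

\begin{thm} \label{thm:Formula}
For $a\in E_0=\T(A,B)$, put $\Phi_0=a$ and
\[
\Phi_n(t_1,\dots,t_n)=H_{t_n}d_n\cdots H_{t_2}d_2\,H_{t_1}d_1\,a\ \in E_n .
\]
Then $\br{x_0\cut{t_1}\cdots\cut{t_n}x_n}_a:=\Phi_n(t)(x_0,\dots,x_n)$ is a good $\infty$-distributor for $\T$.
\end{thm}

\begin{proof}
Continuity and (U) hold by construction. By (a), the operator $H_t$ changes neither $f(x_0,\dots,x_{n-1},0)$ nor $f(0,\dots,0,x_n)$. Since $\Phi_n=H_{t_n}d_n\Phi_{n-1}$, we obtain, with the parameters $t_i$ suppressed,
\begin{align*}
\Phi_n(x_0,\dots,x_{n-1},0)&=\Phi_{n-1}(x_0,\dots,x_{n-1}),\\
\Phi_n(0,\dots,0,x)&=\Phi_{n-1}(0,\dots,0,x)=\dots=ax .
\end{align*}
These equations give (W) by induction. They also give \eqref{eq:Rules} on the face $t_n=1$, where $\Phi_n=\sigma\Phi_n$. On the face $t_n=0$ we have $\Phi_n=d_n\Phi_{n-1}$, as required.

For the faces $t_j=0$ and $t_j=1$ with $j<n$, we use induction on $n$. Suppose that $t_j=0$, and put $t'=(t_1,\dots,\widehat{t_j},\dots,t_{n-1})$. Then \eqref{eq:Identities} and (c) give
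\[
\Phi_n(t)=H_{t_n}d_n\,d_j\Phi_{n-2}(t')=d_j\,H_{t_n}d_{n-1}\Phi_{n-2}(t')=d_j\Phi_{n-1}(t',t_n).
\]
Suppose that $t_j=1$, and put $t''=(t_{j+1},\dots,t_{n-1})$. Let $g=\br{x_0\cut{t_1}\cdots\cut{t_{j-1}}x_{j-1}}_a$, regarded as an element of $E_{n-1}$ or of $E_n$. It involves neither $x_{n-1}$ nor $x_n$, so $d_ng=g$ and $\sigma g=g$. Then \eqref{eq:Identities}, (b) and (c) give
\begin{align*}
\Phi_n(t)&=H_{t_n}d_n\bigl(g+d_0^{\,j}\,\Phi_{n-1-j}(t'')\bigr)\\
&=g+d_0^{\,j}\,H_{t_n}d_{n-j}\Phi_{n-1-j}(t'')\\
&=g+d_0^{\,j}\,\Phi_{n-j}(t'',t_n).
\end{align*}
These are the two rules \eqref{eq:Rules} at the $j^{\text{th}}$ bar.
\end{proof}

\appendix

\section{Eilenberg--MacLane spectra} \label{sec:Spectra}

In this appendix, we verify that $\EM$ satisfies the hypotheses used above. We need three standard facts.
\begin{enumerate}
\item Spectra of simplicial sets form a simplicial model category, whose weak equivalences are the maps inducing isomorphisms on stable homotopy groups. The cofibrant spectra are those with injective structure maps, and the fibrant ones are the levelwise Kan $\Omega$-spectra \cite[\S 2]{BoF78}.
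\item The map $X\vee Y\to X\x Y$ is a weak equivalence of spectra \cite[Part~III, \S 3]{Adams74}.
\item In a simplicial model category, a weak equivalence between cofibrant objects induces a weak equivalence on function complexes into any fibrant object \cite[Corollary~9.3.3]{Hirschhorn03}.
\end{enumerate}

A model for $K_n$ has in level $k$ the reduced free simplicial vector space $\widetilde{\F}_p[S^{n+k}]$, where $S^m=(\Delta^1/\del\Delta^1)^{\wedge m}$, and a point if $n+k<0$. This is the usual Eilenberg--MacLane $\Omega$-spectrum. Its structure maps $\theta\wedge v\mapsto\theta\otimes v$ are injective and linear in $v$, so it is a fibrant and cofibrant abelian group object. Only these properties matter below.

\begin{prop} \label{pr:EM}
The category $\EM$ is a weakly bilinear mapping theory. Its mapping spaces are CW complexes and topological abelian groups.
\end{prop}

\begin{proof}
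Each object of $\EM$ is a fibrant abelian group object. Function complexes into it are therefore simplicial abelian groups, and precomposition is additive. Geometric realization preserves finite products. So $\EM$ is a left linear mapping theory with mapping spaces as claimed, and it remains to consider the map $r$ of \eqref{eq:Restrict}.

This map is a homomorphism with the continuous section $s$. The homeomorphism $f\mapsto(rf,\,f-srf)$ identifies it with a product projection with fiber $\ker r$. Hence $r$ is a fibration.

If $X$ and $Y$ are cofibrant, then so is $X\x Y$. Indeed, its structure map is the composite
\[
S^1\wedge(X_k\x Y_k)\to(S^1\wedge X_k)\x(S^1\wedge Y_k)\to X_{k+1}\x Y_{k+1}.
\]
The second map is injective by (1). The first is injective because a simplex $\theta\wedge(x,y)$ other than the basepoint has image $(\theta\wedge x,\theta\wedge y)$, which is not the basepoint and determines $\theta$, $x$ and $y$. Thus all objects of $\EM$ are cofibrant. Since $r$ is restriction along $X\vee Y\to X\x Y$, it is a weak equivalence by (2) and (3).
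\end{proof}

\end{document}
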